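# A short proof of smooth dependence on the initial value for parabolic stochastic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Jentzen, Kurniawan and Welti proved that the solution of a parabolic stochastic evolution equation with $C^n$ coefficients is a $C^n$ function of its initial value. They also bounded the derivatives and their Lipschitz constants in negative norms. We give a short self-contained proof. Differentiability of all orders follows from three exact first-order difference identities, with no combinatorics and no estimates of higher-order remainders. Both families of bounds follow from a single recursion, which also gives explicit constants.

## 1. The theorem

### Setting

Let $H\neq\{0\}$ and $U$ be separable real Hilbert spaces and let $T>0$. Let $W$ be a cylindrical Wiener process on $U$, over a probability space with a normal filtration. Let $A$ generate a strongly continuous analytic semigroup $S_t=e^{tA}$ on $H$, and suppose that the spectrum of $A$ lies in $\{\operatorname{Re}z<\eta\}$. For $0\le r<1$, let $H_{-r}$ be the completion of $H$ in the norm $|u|_{-r}=|(\eta-A)^{-r}u|$.

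Integrability exponents lie in $[2,\infty)$, and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm. For a Banach space $E$, let $\mathbb L^p(E)$ be the Banach space of strongly predictable $E$-valued processes, modulo modification, for which
$$\|Y\|_{\mathbb L^p}=\sup_{0\le t\le T}\|Y_t\|_p<\infty .$$
We write $\mathbb L^p=\mathbb L^p(H)$.

Fix $n\ge1$, $\alpha\in[0,1)$ and $\beta\in[0,\frac12)$, and put $\rho=\min\{1-\alpha,\frac12-\beta\}$. Let
$$G=(F,B)\colon H\to V:=H_{-\alpha}\times HS(U,H_{-\beta})$$
be $n$ times continuously Fréchet differentiable, with bounded derivatives of orders $1,\dots,n$. Put $(Sx)_t=S_tx$ and
$$K(f,b)_t=\int_0^tS_{t-s}f_s\,ds+\int_0^tS_{t-s}b_s\,dW_s .$$
The mild form of $dX=(AX+F(X))\,dt+B(X)\,dW$, $X_0=x$, is
$$X(x)=Sx+K\,G(X(x)).\tag{1}$$

Given $u_0,\dots,u_n\in H$, define commuting operations on functions of $x$ by
$$\partial_0\varphi(x)=\varphi(x+u_0)-\varphi(x),\qquad \partial_i\varphi(x)=\varphi'(x)u_i\quad(i\ge1),$$
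and put $\partial_I=\prod_{i\in I}\partial_i$. Thus the index $0$ denotes a difference, and every other index denotes a derivative. Let $\Pi(I)$ be the set of partitions of $I$, and $\Pi^*(I)$ the set of those with at least two blocks.

**Theorem 1.** *The following hold for every $p\in[2,\infty)$.*

**(a)** *For each $x\in H$, equation (1) has a unique solution $X(x)\in\mathbb L^p$. It does not depend on $p$.*

**(b)** *The map $X\colon H\to\mathbb L^p$ is $n$ times continuously Fréchet differentiable, with bounded derivatives of orders $1,\dots,n$.*

**(c)** *The derivatives are the unique solutions in $\bigcap_q\mathbb L^q$ of the system*
$$\partial_IX=\partial_I(Sx)+K\sum_{\pi\in\Pi(I)}G^{(|\pi|)}(X)\,(\partial_JX)_{J\in\pi},\qquad \emptyset\ne I\subseteq\{1,\dots,n\}.\tag{2}$$

**(d)** *Let $\emptyset\neq I\subseteq\{0,\dots,n\}$, and let $\delta_i\ge0$ satisfy $\delta_I:=\sum_{i\in I}\delta_i<\frac12$. If $|I|=n+1$, assume that $G^{(n)}$ is Lipschitz. Put $\iota_I=\delta_I-\rho\,\mathbf 1_{\{|I|\ge2\}}$. Then there is a finite constant $N$ such that, for all $x,u_i\in H$ and $t\in(0,T]$,*
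$$\|\partial_IX_t(x)\|_p\le N\,t^{-\iota_I}\prod_{i\in I}|u_i|_{-\delta_i}.$$
*The least such constant, denoted $N_p(I)$, satisfies the explicit bounds (12) and (15) below.*

For example, take $\alpha=\beta=0$. With $I=\{1,\dots,k\}$, part (d) reads
$$\|X_t^{(k)}(x)(u_1,\dots,u_k)\|_p\le N\,t^{\frac12\mathbf 1_{\{k\ge2\}}-\sum_{i=1}^k\delta_i}\prod_{i=1}^k|u_i|_{-\delta_i}.$$
With $I=\{0,\dots,k\}$ and $\delta_0=0$, it reads
$$\|(X_t^{(k)}(y)-X_t^{(k)}(x))(u_1,\dots,u_k)\|_p\le N\,t^{\frac12-\sum_{i=1}^k\delta_i}\,|y-x|\prod_{i=1}^k|u_i|_{-\delta_i}.$$

### Previous work

For $F$ with values in $H$, $B$ with values in $HS(U,H)$, and $\delta_0=0$, the theorem is due to Andersson, Jentzen, Kurniawan and Welti [1, Theorems 1.1 and 2.1]. It strengthens results of Da Prato and Zabczyk [4, Theorem 7.4], [5, Theorem 7.3.6]. The threshold $\frac12$ essentially cannot be relaxed [6].

The ordinary implicit function theorem does not apply, because $Y\mapsto G(Y)$ is in general not Fréchet differentiable from $\mathbb L^p$ to $\mathbb L^p(V)$. The proof in [1] therefore starts from the system (2). It runs separate inductions for existence, for bounds and multilinearity, for Lipschitz bounds, for continuity, and for the vanishing of the remainders. These rest on the existence and perturbation theory for time-singular equations developed in [2].

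Marinelli and Scarpa [9] prove Fréchet differentiability of all orders for equations with jumps, also by a direct approach. Rosestolato [10] proves Gâteaux differentiability of all orders for path-dependent equations, through an abstract higher-order theorem on contractions. For contractions on scales of spaces see also [11]. These works treat other classes of equations and do not contain (d). I know of no proof of the full statement other than that in [1].

### What is new

The contribution is the proof, which differs from that of [1] in two ways.

1. Smoothness is proved first, by one induction that treats together the solution, the coefficients along the solution, and the inverse of the linearised equation. The higher derivatives are then known to be derivatives. Their existence, multilinearity, continuity and remainders need no separate arguments.
2. The Lipschitz bound is obtained as a case of the derivative bound, by counting the difference $\partial_0$ as one more derivative.

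At no extra cost, the proof allows coefficients with values in negative spaces, and it allows $\delta_0>0$. It also corrects a moment index in one explicit constant of [1]. Section 5 shows that this correction is necessary.

The tools are classical. Lemma 3 is a form of Carathéodory's definition of the derivative, which Arora, Browne and Daners [3] apply to fixed points in a single Banach space. The induction imitates the usual regularity bootstrap in the inverse function theorem. The idea of differentiating in all $L^p$ at once appears in Krylov [8, Chapter 2]. Lemma 2 is Henry's Gronwall argument [7, Section 7.1], with the constant used in [1, 2]. Both lemmas are proved here.

Apart from elementary analysis, we use three standard facts. The first is analytic smoothing [7, Section 1.4]:
$$|S_tu|\le\chi_r\,t^{-r}|u|_{-r},\qquad \chi_r:=\sup_{0<t\le T}t^r\|(\eta-A)^rS_t\|<\infty .\tag{3}$$
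The second is the moment inequality for predictable $HS(U,H)$-valued integrands [4, Lemma 7.7]:
$$\Big\|\int_0^T\Phi_s\,dW_s\Big\|_p\le c_p\Big(\int_0^T\|\Phi_s\|_p^2\,ds\Big)^{1/2},\qquad c_p=\sqrt{p(p-1)/2}.\tag{4}$$
The third is that an adapted, stochastically continuous $H$-valued process has a predictable modification [4, Proposition 3.6].

## 2. Existence and the linear equation

For $(f,b)\in\mathbb L^p(V)$, inequalities (3) and (4) give
$$\|K(f,b)_t\|_p\le\chi_\alpha\int_0^t\frac{\|f_s\|_p}{(t-s)^{\alpha}}\,ds+c_p\chi_\beta\Big(\int_0^t\frac{\|b_s\|_p^2}{(t-s)^{2\beta}}\,ds\Big)^{1/2}.\tag{5}$$

The map $t\mapsto K(f,b)_t$ is continuous into $L^p(\Omega;H)$. Indeed, for fixed $s$, the integrands $\mathbf 1_{s<t}S_{t-s}f_s$ and $\mathbf 1_{s<t}S_{t-s}b_s$ are $L^p(\Omega)$-continuous at every $t\ne s$. The kernels in (5) are uniformly integrable in $s$ as $t$ varies, so (4) and Vitali's theorem apply. Taking predictable modifications, we obtain a bounded operator $K\colon\mathbb L^p(V)\to\mathbb L^p$.

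In the equivalent norms $\sup_te^{-\sigma t}\|Y_t\|_p$, inequality (5) bounds the norm of $K$ by
$$\chi_\alpha\int_0^Te^{-\sigma s}s^{-\alpha}\,ds+c_p\chi_\beta\Big(\int_0^Te^{-2\sigma s}s^{-2\beta}\,ds\Big)^{1/2},$$
which tends to $0$ as $\sigma\to\infty$. Since $G$ is Lipschitz, $Y\mapsto Sx+KG(Y)$ is a $\frac12$-contraction for large $\sigma$. So (1) has a unique solution in $\mathbb L^p$, and this solution is Lipschitz in $x$. It does not depend on $p$, because the spaces are nested. This proves (a). It also shows that $(t,x)\mapsto X_t(x)$ is jointly continuous into $L^p(\Omega;H)$.

Put $L_F=\operatorname{Lip}(F)$ and $L_B=\operatorname{Lip}(B)$. Call a strongly predictable $\mathcal L(H,V)$-valued process $a$ *admissible* if its two components have norms at most $L_F$ and $L_B$. It acts on processes by pointwise multiplication. By the same contraction estimate,
$$R_a=(1-Ka)^{-1}$$
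exists on every $\mathbb L^p$, consistently in $p$, with a norm bound independent of $a$. As for any two inverses,
$$R_{a'}-R_a=R_{a'}K(a'-a)R_a .\tag{6}$$

We next show that $R_a$ preserves power bounds in time. To record the constant, define for $\mu,\kappa<1$
$$E_{\mu,\kappa}(z)=\sum_{m\ge0}z^m\prod_{j=0}^{m-1}\operatorname{Beta}\big(1-\kappa,\;j(1-\kappa)+1-\mu\big).$$
The series converges for all $z$, since the Beta factors tend to $0$. Put
$$\gamma=\max\{\alpha,2\beta\},\qquad z_p=2\Big(\frac{\chi_\alpha L_FT^{1-\alpha}}{\sqrt{1-\alpha}}+c_p\chi_\beta L_BT^{1/2-\beta}\Big)^2,$$
$$\Theta_p(\lambda)=\begin{cases}\sqrt{2E_{2\lambda,\gamma}(z_p)}&\text{if }L_B>0,\\ E_{\lambda,\alpha}(\chi_\alpha L_FT^{1-\alpha})&\text{if }L_B=0.\end{cases}$$

**Lemma 2.** *Let $a$ be admissible, $Z\in\mathbb L^p$ and $\lambda<\frac12$. If $\|Z_t\|_p\le c\,t^{-\lambda}$ on $(0,T]$, then $\|(R_aZ)_t\|_p\le\Theta_p(\lambda)\,c\,t^{-\lambda}$ on $(0,T]$.*

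*Proof.* Let $M_\kappa h(t)=T^{\kappa-1}\int_0^t(t-s)^{-\kappa}h(s)\,ds$. By the Beta integral, $M_\kappa^m$ sends $t^{-\mu}$ to $t^{-\mu}(t/T)^{m(1-\kappa)}$ times the $m$-th coefficient of $E_{\mu,\kappa}$. The case $\mu=0$ shows that $z^mM_\kappa^mh\to0$ for bounded $h$. Hence, for bounded measurable $h\ge0$ and $C,z\ge0$, iteration gives
$$h\le Ct^{-\mu}+zM_\kappa h\quad\Longrightarrow\quad h\le C\,E_{\mu,\kappa}(z)\,t^{-\mu}.\tag{7}$$

The function $\phi(t)=\|(R_aZ)_t\|_p$ is bounded. Since $R_aZ=Z+KaR_aZ$, inequality (5) gives
$$\phi\le c\,t^{-\lambda}+\chi_\alpha L_FT^{1-\alpha}M_\alpha\phi+c_p\chi_\beta L_BT^{1/2-\beta}\big(M_{2\beta}(\phi^2)\big)^{1/2}.$$
If $L_B=0$, apply (7) to $\phi$. Otherwise, note that $(M_\alpha\phi)^2\le M_\alpha(\phi^2)/(1-\alpha)$ by Cauchy–Schwarz, and that the kernel of $M_\kappa$ increases with $\kappa$. Therefore $\phi^2\le2c^2t^{-2\lambda}+z_pM_\gamma(\phi^2)$, and we apply (7) to $\phi^2$. ∎

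## 3. Differentiability

**Lemma 3.** *Let $\varphi\colon H\to E$ and $\psi\colon H\to E'$ be maps into Banach spaces. Suppose that*
$$\varphi(y)-\varphi(x)=Q(x,y)\big(\psi(y)-\psi(x)\big),$$
*where $Q\colon H\times H\to\mathcal L(E',E)$ is continuous. If $\psi$ is $C^{k+1}$ and $x\mapsto Q(x,x)$ is $C^k$, for some $k\ge0$, then $\varphi$ is $C^{k+1}$ and $\varphi'(x)=Q(x,x)\psi'(x)$.*

*Proof.* We have $\varphi(x+h)-\varphi(x)=(Q(x,x)+o(1))(\psi'(x)h+o(|h|))$, which gives the formula for $\varphi'$. That formula is a bounded bilinear function of two $C^k$ maps, so $\varphi'$ is $C^k$. ∎

### Three identities

Put $V_0=V$ and $V_{j+1}=\mathcal L(H,V_j)$, so that $G^{(j)}$ maps $H$ to $V_j$. Define the processes
$$g_j(x)=G^{(j)}(X(x)),\qquad \bar g_j(x,y)=\int_0^1G^{(j)}\big((1-\theta)X(x)+\theta X(y)\big)\,d\theta .$$
They are continuous functions of predictable processes with values in a separable space, so they are strongly predictable. We have $\bar g_j(x,x)=g_j(x)$, and $\bar g_1(x,y)$ is admissible. Put
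$$\bar R(x,y)=R_{\bar g_1(x,y)},\qquad R(x)=\bar R(x,x).$$
Then
$$X(y)-X(x)=\bar R(x,y)\,(Sy-Sx),\tag{8}$$
$$g_j(y)-g_j(x)=\bar g_{j+1}(x,y)\,\big(X(y)-X(x)\big)\qquad(0\le j<n),\tag{9}$$
$$R(y)-R(x)=R(y)\,K\,\big(g_1(y)-g_1(x)\big)\,R(x).\tag{10}$$
Identity (9) is the fundamental theorem of calculus. Identity (8) follows by subtracting two copies of (1) and using (9) with $j=0$. Identity (10) is a case of (6).

We use the following convention.

- A process-valued map, such as $X$ or $g_j$, is called $C^k$ if it is $C^k$ into the corresponding $\mathbb L^p$ space for every $p$.
- An operator-valued map, such as $R$, is called $C^k$ if it is $C^k$ into $\mathcal L(\mathbb L^q,\mathbb L^p)$ for every $q>p$.

The strict inequality $q>p$ matters. It makes the exponent $m$ finite in Hölder's inequality
$$\|aY\|_{\mathbb L^p}\le\|a\|_{\mathbb L^m}\|Y\|_{\mathbb L^q},\qquad \tfrac1m=\tfrac1p-\tfrac1q .$$
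Consequently, multiplication by a $C^k$ process-valued map is a $C^k$ operator-valued map.

### Continuity

For $1\le j\le n$, the random variable $\bar g_j(x,y)_t$ is a fixed bounded continuous function of $(X_t(x),X_t(y))$. This pair is continuous in probability in $(t,x,y)$. By bounded convergence, $(t,x,y)\mapsto\bar g_j(x,y)_t$ is continuous into every $L^p(\Omega;V_j)$. Since $[0,T]$ is compact, $\bar g_j$ is continuous into every $\mathbb L^p(V_j)$.

By (6) and Hölder's inequality,
$$\|R_{a'}-R_a\|_{\mathcal L(\mathbb L^q,\mathbb L^p)}\le C_{p,q}\|a'-a\|_{\mathbb L^m}.$$
So $\bar R$ is continuous too. Finally, $X$ and $g_0$ are Lipschitz.

### The induction

We prove the following statement for $k=0,\dots,n$:

> $(P_k)$: $X$ is $C^k$; $g_j$ is $C^k$ for $0\le j\le n-k$; and $R$ is $C^k$ if $k<n$.

We have just proved $(P_0)$. Assume $(P_k)$ with $k<n$, and apply Lemma 3 to each identity in turn.

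1. In (8), take $\psi(x)=Sx\in\mathbb L^{2p}$ and $Q=\bar R\in\mathcal L(\mathbb L^{2p},\mathbb L^p)$. The map $\psi$ is bounded and linear, and the diagonal $R$ is $C^k$. So $X$ is $C^{k+1}$.

2. In (9), for $j\le n-k-1$, take $\psi=X\in\mathbb L^{2p}$, and let $Q$ be multiplication by $\bar g_{j+1}$, from $\mathbb L^{2p}$ to $\mathbb L^p(V_j)$. The map $\psi$ is $C^{k+1}$ by step 1, and the diagonal $g_{j+1}$ is $C^k$. So $g_j$ is $C^{k+1}$, and $\partial_ig_j=g_{j+1}\partial_iX$ for $i\ge1$.

3. Suppose $k+1<n$, so that $g_1$ is $C^{k+1}$ by step 2. Given $q>p$, choose $q>r>s>p$ and put $\frac1m=\frac1s-\frac1r$. In (10), take $\psi=g_1\in\mathbb L^m(V_1)$, and let $Q(x,y)$ send $a\in\mathbb L^m(V_1)$ to the composition
$$\mathbb L^q\xrightarrow{\,R(x)\,}\mathbb L^r\xrightarrow{\,Ka\,}\mathbb L^s\xrightarrow{\,R(y)\,}\mathbb L^p .$$
This $Q$ is a bounded bilinear function of $R(x)\in\mathcal L(\mathbb L^q,\mathbb L^r)$ and $R(y)\in\mathcal L(\mathbb L^s,\mathbb L^p)$. It is therefore $C^k$ in $(x,y)$. So $R$ is $C^{k+1}$.

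This proves $(P_{k+1})$. Hence $X$ is $C^n$, which is (b) apart from the boundedness of the derivatives.

## 4. The equations and the estimates

### Proof of (c)

By Hölder's inequality, $(g,Y_1,\dots,Y_j)\mapsto g(Y_1,\dots,Y_j)$ is a bounded multilinear map from $\mathbb L^{p(j+1)}(V_j)\times(\mathbb L^{p(j+1)})^j$ to $\mathbb L^p(V)$. So the product rule applies. Together with $\partial_ig_j=g_{j+1}\partial_iX$, it gives Faà di Bruno's formula
$$\partial_Ig_0=\sum_{\pi\in\Pi(I)}g_{|\pi|}\,(\partial_JX)_{J\in\pi},\qquad\emptyset\ne I\subseteq\{1,\dots,n\}.\tag{11}$$
Indeed, a new derivative $\partial_i$ either falls on $g_{|\pi|}$ and creates the block $\{i\}$, or falls on some $\partial_JX$ and adds $i$ to the block $J$. Each partition of $I\cup\{i\}$ arises exactly once.

Applying $\partial_I$ to (1) now gives (2). The one-block partition contributes $Kg_1\partial_IX$, and the other partitions involve only proper subsets of $I$. Since $1-Kg_1$ is invertible, uniqueness follows by induction on $|I|$.

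### Proof of (d)

We use induction on $|I|$, for all $p$ at once.

If $I=\{i\}$, then $\partial_iX=R_aSu_i$ with $a$ admissible. This follows from (8) if $i=0$, and from (2) otherwise. By (3) and Lemma 2,
$$N_p(\{i\})\le\chi_{\delta_i}\Theta_p(\delta_i).\tag{12}$$

Let $|I|\ge2$. Define $(f,b)=\partial_Ig_0(x)-g_1(x)\partial_IX(x)$. Since $\partial_I(Sx)=0$, applying $\partial_I$ to (1) gives
$$\partial_IX(x)=R(x)K(f,b).\tag{13}$$
Put $\ell_F=\max_{0\le j<|I|}\operatorname{Lip}(F^{(j)})$, and define $\ell_B$ likewise. Both are finite by assumption. We claim that, almost surely at each time,
$$|f|\le\ell_F\sum_{\pi\in\Pi^*(I)}\prod_{J\in\pi}|\partial_JX|,\qquad |b|\le\ell_B\sum_{\pi\in\Pi^*(I)}\prod_{J\in\pi}|\partial_JX|.\tag{14}$$
Here the norms on the left are those of the two factors of $V$, and each factor on the right is evaluated at $x$ or at $y=x+u_0$.

If $0\notin I$, the claim is immediate from (11). If $0\in I$, apply $\partial_0$ to formula (11) for $I\setminus\{0\}$, using the product rule for differences:
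$$\begin{aligned}\partial_0\big[g_j(Y_1,\dots,Y_j)\big]={}&(\partial_0g_j)\big(Y_1(y),\dots,Y_j(y)\big)\\&+\sum_{l=1}^jg_j(x)\big(Y_1(x),\dots,Y_{l-1}(x),\,\partial_0Y_l,\,Y_{l+1}(y),\dots,Y_j(y)\big).\end{aligned}$$
The two components of $\partial_0g_j$ have norms at most $\ell_F|\partial_0X|$ and $\ell_B|\partial_0X|$. So $\partial_0$, like a derivative, either creates the block $\{0\}$ or adds $0$ to an existing block. The one-block term is exactly $g_1(x)\partial_IX(x)$, which we have subtracted. This proves (14).

Put
$$\tau=\max\{T,1\},\qquad w=\prod_{i\in I}|u_i|_{-\delta_i},\qquad \Sigma=\sum_{\pi\in\Pi^*(I)}\prod_{J\in\pi}N_{p|\pi|}(J).$$
The sum $\Sigma$ is finite by the induction hypothesis. A partition $\pi\in\Pi^*(I)$ has at most $|I|-2$ blocks of size at least two. Hence $\prod_{J\in\pi}s^{-\iota_J}\le\tau^{|I|-2}s^{-\delta_I}$ for $s\in(0,T]$. Hölder's inequality in (14) now gives
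$$\|f_s\|_p\le\ell_F\,\tau^{|I|-2}\,\Sigma\,w\,s^{-\delta_I},\qquad\|b_s\|_p\le\ell_B\,\tau^{|I|-2}\,\Sigma\,w\,s^{-\delta_I}.$$

Insert these bounds in (5). Both integrals converge because $\delta_I<\frac12$. They produce the powers $t^{1-\alpha-\delta_I}$ and $t^{1/2-\beta-\delta_I}$, each of which is at most $\tau\,t^{\rho-\delta_I}=\tau\,t^{-\iota_I}$. Thus
$$\|K(f,b)_t\|_p\le\tau^{|I|-1}\Lambda_p(I)\,\Sigma\,w\,t^{-\iota_I},$$
where
$$\Lambda_p(I)=\chi_\alpha\ell_F\operatorname{Beta}(1-\alpha,1-\delta_I)+c_p\chi_\beta\ell_B\operatorname{Beta}(1-2\beta,1-2\delta_I)^{1/2}.$$
By (13) and Lemma 2,
$$N_p(I)\le\tau^{|I|-1}\,\Theta_p(\iota_I)\,\Lambda_p(I)\sum_{\pi\in\Pi^*(I)}\prod_{J\in\pi}N_{p|\pi|}(J)<\infty .\tag{15}$$
This proves (d).

Finally, take $I=\{1,\dots,k\}$ and all $\delta_i=0$. Then $t^{-\iota_I}\le\tau$ on $(0,T]$, while at time $0$ we have $X_0(x)=x$. So the derivatives of $X\colon H\to\mathbb L^p$ are bounded. This completes (b) and the proof of Theorem 1. ∎

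## 5. Comparison with the statements in [1]

Numbering refers to the arXiv version of [1]. Nothing in this section is needed for the proof above.

### Theorem 1.1 of [1]

Take $\alpha=\beta=0$.

- Item (i) is (a). To make the time integrals finite for every $\omega$, set $X=0$ on the null set where $\int_0^T|X_s|^2ds=\infty$.
- Items (ii) and (iii) follow from (b), because evaluation at $t$ is a bounded linear map $\mathbb L^p\to L^p(\Omega;H)$.
- Items (iv) and (v) are the two inequalities displayed after Theorem 1. Exponents $0<p<2$ follow from $p=2$ by Jensen's inequality.

### Theorem 2.1 of [1]

The coefficients there satisfy our assumptions for all $\alpha$ and $\beta$, since $H$ embeds continuously in $H_{-r}$. Our $\Theta_p(\lambda)$ is their $\Theta^{\alpha,\beta,\lambda}_{A,\eta,p,T}(L_F,L_B)$. They use the norms
$$\|F\|_{\mathcal C_b^k}=|F(0)|+\sum_{j=1}^k\sup_x\|F^{(j)}(x)\|,\qquad \|F\|_{\operatorname{Lip}^k}=|F(0)|+\sum_{j=0}^k\operatorname{Lip}(F^{(j)}).$$

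- Items (i), (iii) and (v)–(x) are contained in (a)–(c).
- Item (ii) follows from (12) and (15) with $I=\{1,\dots,k\}$, since then $\ell_F\le\|F\|_{\mathcal C_b^k}$ and $\ell_B\le\|B\|_{\mathcal C_b^k}$.
- Item (iv), with the correction below, follows from (15) with $I=\{0,\dots,k\}$ and $\delta_0=0$, since then $\ell_F\le\|F\|_{\operatorname{Lip}^k}$ and $\ell_B\le\|B\|_{\operatorname{Lip}^k}$. Its two sums correspond to the partitions that do and do not contain the block $\{0\}$.

For a partition $\varpi\cup\{\{0\}\}$, our bound contains the factor $\chi_0\Theta_{p(|\varpi|+1)}(0)$, whereas [1, Theorem 2.1(iv)] prints $\chi_0\Theta_p(0)$. The proof in [1] also needs the larger index, since it bounds $X(x)-X(y)$ after an application of Hölder's inequality. No finiteness assertion is affected. The following example shows that the printed constant cannot be kept.

**Example.** Let $H=\mathbb R^2$, $U=\mathbb R$, $A=0$, $\eta=1$, $T\ge1$, $\alpha=\beta=\delta_i=0$ and $p=k=n=2$. Let
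$$B(x)=(x_1,0),\qquad F(x)=\big(0,\ \varepsilon^3\sin(x_1/\varepsilon)\big).$$
With $Z_t=e^{W_t-t/2}$, we have $\|Z_t\|_q=e^{(q-1)t/2}$ and
$$X_t(x)=\Big(x_1Z_t,\ x_2+\varepsilon^3\int_0^t\sin(x_1Z_s/\varepsilon)\,ds\Big).$$
Writing sets as strings of indices, the printed inequality says
$$N_2(012)\le T^2\,\Theta_2(-\tfrac12)\Big(\Theta_2(0)\big[N_4(12)+N_6(1)^2\big]+2N_4(01)N_4(1)\Big)\,(2+\varepsilon+\varepsilon^2).$$

Fix $T$ and let $\varepsilon\to0$. The formula for $X$ shows that $N_4(12)$ and $N_4(01)$ are $O(\varepsilon)$, and that $N_q(1)\le e^{(q-1)T/2}+O(\varepsilon^2)$. Since $E_{0,0}(z)=e^z$, we also have $\Theta_2(-\frac12)\le\Theta_2(0)\to\sqrt2\,e^T$. So the upper limit of the right side is at most $4T^2e^{7T}$.

For the left side, take $x=0$, $u_1=u_2=(1,0)$ and $u_0=(h,0)$, and let $h\to0$. By independence of increments, for every $\varepsilon>0$,
$$N_2(012)\ge T^{-1/2}\Big\|\int_0^TZ_s^3\,ds\Big\|_2\ge T^{-1/2}\,\|Z_{T-1}\|_6^3\,\Big\|\int_0^1Z_s^3\,ds\Big\|_2=c\,T^{-1/2}e^{15T/2},$$
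where $c>0$ is an absolute constant. The printed inequality therefore fails when $T$ is large and $\varepsilon$ is small.

## References

1. A. Andersson, A. Jentzen, R. Kurniawan, T. Welti, *On the differentiability of solutions of stochastic evolution equations with respect to their initial values*, arXiv:1611.00856.
2. A. Andersson, A. Jentzen, R. Kurniawan, *Existence, uniqueness, and regularity for stochastic evolution equations with irregular initial values*, arXiv:1512.06899.
3. S. Arora, H. Browne, D. Daners, *An alternative approach to Fréchet derivatives*, J. Aust. Math. Soc., published online 2020.
4. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge University Press, 1992.
5. G. Da Prato, J. Zabczyk, *Second Order Partial Differential Equations in Hilbert Spaces*, Cambridge University Press, 2002.
6. M. Hefter, A. Jentzen, R. Kurniawan, *Counterexamples to regularities for the derivative processes associated to stochastic evolution equations*, arXiv:1703.09198.
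7. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
8. N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
9. C. Marinelli, L. Scarpa, *Fréchet differentiability of mild solutions to SPDEs with respect to the initial datum*, arXiv:1812.09949.
10. M. Rosestolato, *Path-dependent SDEs in Hilbert spaces*, arXiv:1606.06321.
11. A. Vanderbauwhede, S. A. van Gils, *Center manifolds and contractions on a scale of Banach spaces*, J. Funct. Anal. 72 (1987), 209–224.
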